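\documentclass[11pt,aps,prd,preprint]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{Inhomogeneous G\"{o}del-type universes in k-essence theory:\\ a sharp mass bound for causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"{o}del-type solutions of k-essence theory are studied without assuming any symmetry of the plane of rotation or any form for the scalar field. For comoving matter, the field equations force the vorticity to be constant, while the transverse geometry may be inhomogeneous. Under the null energy condition, the causality of every solution with a complete transverse plane is decided by one number, the inertial mass $\mu$ per unit length along the rotation axis. The space-time is stably causal if $\mu\le 1/(4G)$. If $\mu>1/(4G)$, a closed timelike curve passes through every event. All causal solutions sourced by a perfect fluid, an axial electromagnetic field and a cloud of parallel strings are then characterized. They include an infinite-dimensional family with real fields and a ghost-free scalar.
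\end{abstract}

\maketitle

\section{Introduction}

Supernova observations indicate that the expansion of the universe is accelerating \cite{Riess,Perl}. One proposed explanation is k-essence, a scalar field with a non-canonical kinetic term, first used for inflation \cite{ADM} and later for dark energy \cite{AMS}. Its perturbations need not travel at the speed of light, so the causal properties of the theory have received particular attention \cite{BMV}.

Rotating universes are a standard test of such properties. The G\"{o}del solution \cite{Godel} contains closed timelike curves (CTCs). It belongs to the family of homogeneous G\"{o}del-type metrics \cite{RT,Reboucas}, which have two constant parameters $\omega$ and $m^2$ and are free of CTCs when $m^2\ge4\omega^2$. Rebou\c{c}as and Tiomno obtained the causal metric $m^2=4\omega^2$ from a canonical scalar field that is linear in the axial coordinate \cite{Reboucas}. Causal homogeneous solutions have since been found in many theories, among them Horndeski gravity \cite{Geng}, $f(R,\mathcal{L}_m,\phi,X)$ gravity \cite{Evan} and Kalb--Ramond gravity \cite{Belchior}. In scalar-Gauss--Bonnet gravity, the coordinate dependence of the scalar on these metrics has been derived instead of assumed \cite{sGB}. The k-essence case was treated by da Silva and Santos \cite{SS}, who took a time-dependent scalar. Their causal solutions need an electromagnetic amplitude with $E_0^2<0$, which no real field has. All these works concern homogeneous metrics.

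Less is known without homogeneity. In $2+1$ dimensions, energy conditions exclude CTCs from certain stationary space-times, rotationally symmetric or conical at infinity, if there are no CTCs at large distance \cite{MS,Raey}. A round ball of G\"{o}del dust in anti-de Sitter space was analyzed in \cite{RVV}, and configurations of several point masses were constructed in \cite{HPR}. Isoperimetry was applied to the CTCs of the G\"{o}del universe in \cite{Natario}. The closest geometric result is due to Lee and Manzano \cite{LM}. They showed that the space-time is not distinguishing when $\inf 2|\omega|$ exceeds the Cheeger constant of the transverse surface, and hence when $\inf 4\omega^2$ exceeds $\sup m^2\geq0$. For the universes of finite mass considered below, these last two quantities are equal and that test is silent.

In this paper a necessary and sufficient condition for causality is obtained, with no transverse symmetry and no asymptotic condition other than completeness. CTCs are absent if and only if the mass per unit length is at most $1/(4G)$, whatever its distribution. The criterion holds for every k-essence function, so it also applies to general relativity with a canonical scalar, where it appears to be new as well.

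Section II fixes the field equations, and section III describes the metrics and their causal curves. In section IV the field equations are reduced for an arbitrary scalar field. The mass bound is proved in section V. In section VI it is applied to specific matter sources, and causal solutions are constructed. Section VII contains the conclusions.

\section{K-essence theory}

The signature is $(+,-,-,-)$, $c=1$ and $\beta^2=8\pi G$. All fields are smooth. The action is
\begin{equation}
S=\int d^4x\sqrt{-g}\left(-\frac{R}{2\beta^2}-K(\phi,X)+\mathcal{L}_m\right),\qquad X=\partial^\mu\phi\,\partial_\mu\phi .
\end{equation}
With the abbreviation $\sigma=-2K_X$, the field equations, which are those used in \cite{SS}, read
\begin{eqnarray}
G_{\mu\nu}&=&\beta^2\left(Kg_{\mu\nu}+\sigma\,\partial_\mu\phi\,\partial_\nu\phi+T_{\mu\nu}\right),\label{einstein}\\
0&=&\nabla_\mu(\sigma\,\partial^\mu\phi)+K_\phi .\label{scalar}
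\end{eqnarray}
A canonical scalar has $K=-X/2$, and the absence of a ghost corresponds to $\sigma>0$. A cosmological constant is included in $T_{\mu\nu}$.

\section{Homogeneous and inhomogeneous G\"{o}del-type universes}

Let $\Sigma$ be a connected oriented surface with Riemannian metric $h$ and area element $dA$, and let $a$ be a one-form on $\Sigma$. Following \cite{GKS}, a G\"{o}del-type metric is taken to be a metric on $\mathbb{R}\times\Sigma\times\mathbb{R}$ of the form
\begin{equation}
ds^2=(dt+a)^2-h-dz^2 .\label{metric}
\end{equation}
Two functions on $\Sigma$ are defined by
\begin{equation}
da=2\omega\,dA,\qquad m^2=-(\text{Gauss curvature of }h).
\end{equation}
The function $m^2$ may have either sign. The vorticity $\omega$ is assumed not to vanish identically. In the axially symmetric case,
\begin{equation}
a=H(r)\,d\varphi,\quad h=dr^2+D^2(r)\,d\varphi^2,\quad \frac{H'}{D}=2\omega,\quad \frac{D''}{D}=m^2 .\label{axial}
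\end{equation}
The homogeneous metrics are those with constant $\omega$ and $m^2$, and the G\"{o}del universe has $m^2=2\omega^2$.

Choose the frame $\theta^0=dt+a$, $\theta^3=dz$, with $\theta^1,\theta^2$ a local oriented orthonormal coframe of $h$. Frame derivatives are written $\partial_A$, and $i,j\in\{1,2\}$. The non-zero Ricci components are $R_{00}=2\omega^2$, $R_{ij}=(2\omega^2-m^2)\delta_{ij}$ and $R_{0i}=-\epsilon_{ij}\partial_j\omega$. Hence
\begin{equation}
G_{00}=3\omega^2-m^2,\quad G_{ij}=\omega^2\delta_{ij},\quad G_{33}=m^2-\omega^2,\quad G_{0i}=-\epsilon_{ij}\partial_j\omega ,\label{G}
\end{equation}
and the other components vanish.

Without axial symmetry, it is not enough to look for timelike circles. A curve with projection $\gamma$ on $\Sigma$ is future-directed and causal exactly when
\begin{equation}
\dot t+a(\dot\gamma)\ge\sqrt{|\dot\gamma|^2+\dot z^2},\label{causal}
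\end{equation}
and it is timelike when the inequality is strict. If $\gamma$ is closed and has length $L(\gamma)$, the elapsed time therefore satisfies
\begin{equation}
\Delta t\ge \mathcal{T}(\gamma)\equiv L(\gamma)-\oint_\gamma a .\label{T}
\end{equation}
Equality is attained by the null lift of $\gamma$ at constant $z$. This functional is standard for stationary space-times \cite{Harris,HJ}.

\section{G\"{o}del-type solutions in k-essence theory}

The matter is taken to be comoving and isotropic in the plane of rotation,
\begin{equation}
T_{AB}=\mathrm{diag}(\rho,p,p,p_z).\label{matter}
\end{equation}
The functions $\rho$, $p$, $p_z$ and $\phi$ may depend on all four coordinates.

The trace-free part of the $ij$ components of eq.~(\ref{einstein}) gives
\begin{equation}
\sigma\,\partial_1\phi\,\partial_2\phi=0,\qquad \sigma(\partial_1\phi)^2=\sigma(\partial_2\phi)^2 ,
\end{equation}
so that $\sigma\,\partial_i\phi=0$. The $0i$ components then give $\partial_j\omega=0$. Thus $\omega$ is a non-zero constant, and the orientation is chosen so that $\omega>0$.

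On the open set where $\sigma\ne0$ one has $d\phi=\partial_0\phi\,\theta^0+\partial_3\phi\,\theta^3$. The $\theta^1\wedge\theta^2$ component of $d(d\phi)=0$ is $2\omega\,\partial_0\phi=0$. On this set, therefore, $\phi$ locally depends on $z$ alone. All off-diagonal equations are now satisfied. With $q=\sigma(\partial_z\phi)^2$, the diagonal ones are equivalent to
\begin{eqnarray}
\beta^2(\rho+p)&=&4\omega^2-m^2,\label{A}\\
\beta^2(p-K)&=&\omega^2,\label{B}\\
\beta^2(\rho+p_z+q)&=&2\omega^2 .\label{C}
\end{eqnarray}
For $\phi=\phi(z)$, eq.~(\ref{scalar}) becomes $(\sigma\phi')'=K_\phi$. This gives the following.

\begin{result}\label{r1}
For any $K(\phi,X)$, a solution of the form (\ref{metric}), (\ref{matter}) has constant vorticity and satisfies eqs.~(\ref{A})--(\ref{C}). Wherever $K_X\ne0$, the scalar locally depends only on $z$. Conversely, a constant $\omega$, eqs.~(\ref{A})--(\ref{C}) and a function $\phi(z)$ with $(\sigma\phi')'=K_\phi$ solve eqs.~(\ref{einstein}) and (\ref{scalar}).
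\end{result}

In particular, the choice $\phi=\phi(t)$ of \cite{SS} is consistent only if $K_X\dot\phi=0$. The obstruction is the frame component $\partial_2\phi=-(H/D)\dot\phi$.

By eq.~(\ref{A}), the inertial mass density $w=\rho+p$ is a function on $\Sigma$. The scalar does not contribute to it, and the null energy condition in transverse directions is $w\ge0$. The inertial mass per unit length is
\begin{equation}
\mu=\int_\Sigma w\,dA\in[0,\infty].
\end{equation}

\section{Causality of the G\"{o}del-type solutions}

In this section $w\ge0$, and $(\Sigma,h)$ is complete and diffeomorphic to the plane. Other topologies are discussed at the end. Write $B(x,r)$ for open metric balls in $\Sigma$, and set
\begin{equation}
b=2\omega,\qquad M(U)=\beta^2\int_U w\,dA,\qquad M(\Sigma)=8\pi G\mu .
\end{equation}
The value $\mu=1/(4G)$ corresponds to $M(\Sigma)=2\pi$. By eq.~(\ref{A}), the Gauss curvature is $\mathcal{K}=\beta^2w-b^2$, so
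\begin{equation}
\int_U\mathcal{K}\,dA=M(U)-b^2A(U).\label{curv}
\end{equation}
By Stokes' theorem, a Jordan curve $\gamma$ of length $L$ that encloses an area $A$ has
\begin{equation}
\mathcal{T}(\gamma)\ge L-bA,\label{stokes}
\end{equation}
with equality for the positive orientation.

\subsection{Two geometric inequalities}

Two classical theorems are used. The first is the Alexandrov--Bol inequality (\cite{Bol}; \cite{BZ}, Sec.~2.2). For a Riemannian disc $\Omega$ with piecewise smooth boundary of length $L$, area $A$, and any real $k$, it states that
\begin{equation}
L^2\ge2\Big(2\pi-\int_\Omega\max(\mathcal{K}-k,0)\,dA\Big)A-kA^2 .
\end{equation}
Take $k=-b^2$. If $M(\Omega)\le2\pi-\eta$ with $\eta\ge0$, then $L^2\ge2\eta A+b^2A^2$. Solving for $A$ gives
\begin{equation}
L-bA\ge\psi_\eta(L)\equiv L+\frac{\eta}{b}-\sqrt{L^2+\frac{\eta^2}{b^2}} .\label{bol}
\end{equation}
The function $\psi_\eta$ is concave and non-decreasing, with $\psi_\eta(0)=0$. It is therefore subadditive. It is positive for $\eta,L>0$, and it tends to $\eta/b$ as $L\to\infty$.

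The second is the Fiala--Hartman theorem on parallel curves (\cite{Fiala,Hartman}; \cite{SST}, Ch.~4). Let $\Omega$ be a closed disc with smooth boundary in a complete plane, and define
\begin{equation}
\Omega^+_s=\{x: d(x,\Omega)\le s\},\qquad \Omega^-_s=\{x\in\Omega: d(x,\partial\Omega)\ge s\}.
\end{equation}
Let $A_\pm(s)$ be their areas and $L_\pm(s)$ the lengths of their boundaries. For $\Omega_s^-$, the parameter $s$ is smaller than the inradius of $\Omega$. The theorem states the following.

(a) For almost every $s$, the set $\Omega_s^\pm$ is bounded by finitely many disjoint piecewise smooth Jordan curves.

(b) The areas are locally absolutely continuous, with $A_\pm'=\pm L_\pm$.

(c) The lengths are continuous at $s=0$. Up to a null set of values of $s$, each is the sum of a locally absolutely continuous function and a non-increasing function, and
\begin{equation}
L_\pm'(s)\le\pm\Big(2\pi-\int_{\Omega_s^\pm}\mathcal{K}\,dA\Big)\label{FH}
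\end{equation}
almost everywhere. Consequently eq.~(\ref{FH}) holds in the sense of distributions.

Values of $s$ outside the exceptional null sets are called regular. The set $\Omega_s^+$ is connected. The complement of $\Omega^-_s$ is also connected, because each of its points in $\Omega$ is joined to $\partial\Omega$ by a shortest geodesic that avoids $\Omega_s^-$. Thus, for regular $s$, the components of $\Omega^-_s$ are discs.

Set $F_\pm=L_\pm-bA_\pm$. When eq.~(\ref{curv}) is inserted in eq.~(\ref{FH}), the area terms combine with the lengths to give linear inequalities,
\begin{equation}
F_\pm'\le\pm\left(2\pi-M(\Omega_s^\pm)-bF_\pm\right).\label{key}
\end{equation}
Since $M(\Omega_s^+)\ge M(\Omega)\geq M(\Omega_s^-)$, integration gives, for regular $s$,
\begin{eqnarray}
F_+(s)&\le& e^{-bs}F_+(0)+\frac{2\pi-M(\Omega)}{b}\left(1-e^{-bs}\right),\label{out}\\
F_-(0)&\ge& e^{-bs}F_-(s)\qquad\text{if }M(\Omega)\le2\pi .\label{in}
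\end{eqnarray}
The set $\Omega_s^+$ may have holes. Let $\gamma_s$ be its outer boundary curve, positively oriented. If the holes have perimeters $L_j$ and areas $A_j$, then
\begin{equation}
F_+(s)=\mathcal{T}(\gamma_s)+\sum_j(L_j+bA_j)\ \ge\ \mathcal{T}(\gamma_s).\label{holes}
\end{equation}

\subsection{Mass above the bound}

Suppose $M(\Sigma)>2\pi$, and choose a disc with $M(\Omega)>2\pi$. Equations (\ref{out}) and (\ref{holes}) give $\mathcal{T}(\gamma_s)<0$ for a large regular $s$.

Take any two events. Join their projections on $\Sigma\times\mathbb{R}$ by a path that visits $\gamma_s$ and runs around it $N$ times at constant $z$. The null lift of this path takes a time $C+N\mathcal{T}(\gamma_s)$, with $C$ independent of $N$. For large $N$, this is less than the time difference between the two events. Adding a suitable positive constant to $\dot t$ yields a timelike curve that joins them. Every event thus lies in the chronological future of every event, including itself. Such a space-time is called totally vicious.

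\subsection{Mass at or below the bound}

Suppose now that $\delta\equiv2\pi-M(\Sigma)\ge0$.

Any closed piecewise smooth curve can be approximated, uniformly and with convergence of $L$ and $\mathcal{T}$, by smooth immersed curves with finitely many transverse double points. Such a generic curve splits into finitely many Jordan loops: follow it until it first meets itself, remove the loop so formed, and repeat. Both $L$ and $\mathcal{T}$ are additive under this splitting. Equations (\ref{stokes}) and (\ref{bol}), with the subadditivity of $\psi_\delta$, therefore give
\begin{equation}
\mathcal{T}(\gamma)\ge\psi_\delta(L(\gamma))\ge0\label{lower}
\end{equation}
for every closed curve. A CTC would have $\mathcal{T}<\Delta t=0$, so there are none.

At $\delta=0$ this estimate does not exclude closed null curves or almost closed causal curves. The following property, valid for all $\delta\ge0$, does.

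\medskip
\noindent$(*)$ \emph{For each $x\in\Sigma$ and $r>0$ there is a $c>0$ such that $\mathcal{T}(\gamma)\ge c$ for every closed curve that meets $B(x,r)$ and leaves the closure of $B(x,2r)$.}
\medskip

To prove it, assume that $\gamma$ is generic and split it into Jordan loops. Each loop has $\mathcal{T}\ge0$, and the loops that meet $B(x,2r)$ have total length at least $r$. If each of these encloses $M\le\pi$, eq.~(\ref{bol}) gives $\mathcal{T}(\gamma)\ge\psi_\pi(r)$.

Otherwise one of them bounds a disc $\Omega$ with $M(\Omega)>\pi$. Its corners can be rounded with an arbitrarily small change of length, area and mass. It thus suffices to bound $F_-(0)$ from below, uniformly over smooth discs with $M(\Omega)>\pi$ whose boundary meets $B(x,2r)$. Since $w$ is integrable, there are $R,A_0>0$, independent of $\Omega$, such that $M(\Sigma\setminus B(x,R))<\pi/2$ and every set of area less than $A_0$ has $M<\pi/2$.

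For $s\ge s_0\equiv R+2r$, the set $\Omega^-_s$ is disjoint from $B(x,R)$, so $M(\Omega_s^-)<\pi/2$. The function $M(\Omega_s^-)$ is continuous, because level sets of the distance have zero area, and it exceeds $\pi$ at $s=0$. Hence there is a regular $s<s_0$ with
\begin{equation}
\pi/2<M(\Omega^-_s)<\pi .
\end{equation}
Applying eq.~(\ref{bol}) to each component of $\Omega_s^-$ gives $F_-(s)\ge\psi_\pi(L_-(s))\ge0$. In particular $L_-(s)\ge bA_-(s)\ge bA_0$. Equation (\ref{in}) then yields
\begin{equation}
F_-(0)\ge e^{-bs_0}\,\psi_\pi(bA_0)>0,
\end{equation}
which proves $(*)$.

Now consider a sequence of future-directed causal curves whose two endpoints both tend to an event $P$ lying over $x\in\Sigma$. Close their projections with shortest geodesics, whose lengths tend to zero. By eqs.~(\ref{T}) and (\ref{lower}), the resulting closed curves have $\mathcal{T}\to0$. By $(*)$, they eventually lie in any given ball about $x$.

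Choose a function $f$ on $\Sigma$ with $df=a$ at $x$, and put $t'=t+f$. In a small ball $|a-df|\le1/2$, and there eq.~(\ref{causal}) implies
\begin{equation}
\dot t'\ge\tfrac12\sqrt{|\dot\gamma|^2+\dot z^2}.
\end{equation}
Since $\Delta t'\to0$, the causal curves shrink to $P$. The space-time is therefore strongly causal, and in particular distinguishing. By a theorem of Javaloyes and S\'anchez \cite{JS}, a distinguishing space-time with a complete timelike Killing field is causally continuous, and hence stably causal. This applies here with the field $\partial_t$.

\subsection{Round-trip time and global hyperbolicity}

Still assume $\delta\ge0$. Equations (\ref{lower}) and (\ref{holes}) give $A_+'=L_+\ge bA_+$, so $A_+$ grows at least exponentially. Thus $\Sigma$ has infinite area, and $L(\gamma_s)\ge bA_+(s)\to\infty$. Take $M(\Omega)$ arbitrarily close to $M(\Sigma)$, and then $s$ large. Equations (\ref{out}), (\ref{holes}) and (\ref{lower}) produce closed curves with $L\to\infty$ and $\mathcal{T}\to\delta/b$. The bound (\ref{lower}) is therefore asymptotically attained.

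Next fix $x\in\Sigma$, and fix $R$ with $bA(B(x,R))>2\pi/b$. Let $\Omega$ be a small disc about a distant point $y$, with perimeter less than $2\pi/b$. Then $F_+(s)\le2\pi/b$ by eq.~(\ref{out}). Choose a regular $s$ with $R<d(x,\Omega_s^+)<R+1$. The ball $B(x,R)$ cannot lie in a hole of $\Omega_s^+$, by eq.~(\ref{holes}) and $\mathcal{T}(\gamma_s)\ge0$. A shortest geodesic from $x$ to $\Omega^+_s$ therefore ends on $\gamma_s$.

Going along this geodesic, around $\gamma_s$ and back gives a loop based at $x$ with
\begin{equation}
\mathcal{T}\le 2\pi/b+2(R+1).
\end{equation}
Since $\gamma_s$ encloses $y$, these loops leave every compact set as $y\to\infty$. Their null lifts all lie in one causal diamond, which is consequently not compact. The results of this section can now be collected.

\begin{result}\label{r2}
Consider a solution of the form (\ref{metric}), (\ref{matter}) with $\rho+p\ge0$, whose transverse surface is a complete plane.

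(i) If $\mu>1/(4G)$, the space-time is totally vicious.

(ii) If $\mu\le1/(4G)$, it is stably causal, but not globally hyperbolic. A causal signal that returns to its starting point after a transverse path of length $\ell$ takes a time
\begin{equation}
\Delta t\ge \ell+T_*-\sqrt{\ell^2+T_*^2},\qquad T_*=\frac{\pi}{\omega}\,(1-4G\mu).\label{time}
\end{equation}
There are null round trips with $\ell\to\infty$ and $\Delta t\to T_*$.
\end{result}

These space-times are geodesically complete. Indeed $\dot t+a(\dot\gamma)$, $\dot z$ and $|\dot\gamma|$ are constant along geodesics, and $\Sigma$ is complete.

The restriction to a plane loses no causal solution with $w\not\equiv0$. Since $2\omega\,dA$ is exact, $\Sigma$ is never compact. If it is complete but not a plane, its fundamental group is infinite, and its universal cover is a complete plane of infinite mass. The CTCs of the cover project to CTCs of the original space-time.

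\section{Causal and non-causal solutions for different matter contents}

Three sources are considered, together with the scalar field. The first is a comoving perfect fluid with density $\rho_f$ and pressure $p_f$, where $\rho_f+p_f\ge0$.

The second is a source-free electromagnetic field $E\,\theta^0\wedge\theta^3+B\,\theta^1\wedge\theta^2$. Maxwell's equations say that $E$ and $B$ depend only on $z$, with $E'=2\omega B$ and $B'=-2\omega E$. Hence $E_0^2=E^2+B^2\ge0$ is constant.

The third is a cloud of strings parallel to the axis \cite{Letelier}, with $T_{AB}=\mathrm{diag}(n,0,0,-n)$ and $n\ge0$. It is conserved exactly when $\partial_tn=\partial_zn=0$.

The sum of the three has the form (\ref{matter}), with
\begin{equation}
\rho=\rho_f+\tfrac12E_0^2+n,\qquad p=p_f+\tfrac12E_0^2,\qquad p_z=p_f-\tfrac12E_0^2-n .
\end{equation}
Equations (\ref{A}) and (\ref{C}) become
\begin{equation}
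m^2=2\omega^2+\beta^2(q-E_0^2-n),\qquad \beta^2(\rho_f+p_f+q)=2\omega^2 .\label{sources}
\end{equation}
The first equation shows that $q$ is a function on $\Sigma$. Where $q\neq0$, Result~\ref{r1} shows that it locally depends only on $z$. Thus $dq=0$ wherever $q\ne0$, and $q$ is constant by continuity. The second equation then shows that $\rho_f+p_f$ is constant.

\subsection{Perfect fluid plus electromagnetic field}

For $n=0$, eq.~(\ref{sources}) makes $m^2$ constant, so homogeneity follows from the field equations. Moreover,
\begin{equation}
4\omega^2-m^2=\beta^2(\rho_f+p_f+E_0^2)\ge0 .
\end{equation}
Equality requires $E_0=0$ and $\rho_f+p_f=0$. A real electromagnetic field therefore always leads to a non-causal solution. The only causal metric without strings is that of Rebou\c{c}as and Tiomno \cite{Reboucas}.

\subsection{Cloud of strings}

In general $w=\rho_f+p_f+E_0^2+n$. If there are no CTCs, then $\mu$ is finite and $\Sigma$ has infinite area. The non-negative constants $\rho_f+p_f$ and $E_0^2$ must therefore vanish. Conservation of the fluid makes it a cosmological constant, $\rho_f=-p_f=\Lambda/\beta^2$. Equation (\ref{sources}) gives $q=2\omega^2/\beta^2>0$, so $\sigma>0$ everywhere and $\phi=\phi(z)$. Using $q=2XK_X$ and eq.~(\ref{B}), one finds
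\begin{equation}
X=-\phi'^2<0,\qquad \beta^2XK_X=\omega^2,\qquad \beta^2K=-(\omega^2+\Lambda).\label{cond}
\end{equation}
Conversely, if $\phi(z)$ satisfies eq.~(\ref{cond}), the scalar equation follows from the identity $(q-K)'=\phi'\,[(\sigma\phi')'-K_\phi]$. The only remaining equation is $m^2=4\omega^2-\beta^2n$.

This equation can be solved for very general distributions of strings. As in \cite{HPR}, where point sources are treated, it is of Liouville type. Let $h_0$ be the hyperbolic metric of curvature $-4\omega^2$ on the plane, and let $f\ge0$ be any bounded smooth function. The metric $h=e^{2v}h_0$ has $n\,dA=f\,dA_0$ exactly when
\begin{equation}
-\Delta_0v+4\omega^2\left(e^{2v}-1\right)=\beta^2f .\label{liouville}
\end{equation}
The function $v=0$ is a subsolution, and a large constant $C$ is a supersolution. The Dirichlet problem with zero boundary values on each of an exhausting sequence of discs therefore has a solution with $0\le v\le C$. Interior elliptic estimates give a subsequence that converges to a smooth solution on the whole plane. The metric $h\ge h_0$ is complete, and $a$ exists by the Poincar\'e lemma.

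An isometry between two such metrics is conformal, so it is an isometry of $h_0$. It also preserves $n\,dA$. Hence functions $f$ that are not related by a hyperbolic isometry give different transverse geometries, and a function $f$ without symmetry gives a geometry without symmetry.

\begin{result}\label{r3}
With the above sources and a complete transverse plane, a solution is free of CTCs if and only if
\begin{equation}
E_0=0,\qquad \rho_f+p_f=0,\qquad \int_\Sigma n\,dA\le\frac{1}{4G}.
\end{equation}
The scalar is then ghost-free and obeys eq.~(\ref{cond}). Conversely, suppose that eq.~(\ref{cond}) has a solution $\phi(z)$ on the whole line. Then every bounded smooth $f\ge0$ on the hyperbolic plane gives a geodesically complete solution with $\mu=\int f\,dA_0$. It is stably causal for $\mu\le1/(4G)$ and totally vicious otherwise.
\end{result}

For a purely kinetic function $K(X)$, causal solutions thus exist exactly when some $X_0<0$ satisfies
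\begin{equation}
K_X(X_0)<0,\qquad K(X_0)+X_0K_X(X_0)=-\Lambda/\beta^2 .
\end{equation}
One may then take $\phi=\sqrt{-X_0}\,z$ and $\omega^2=\beta^2X_0K_X(X_0)$. For $K=-X/2$ this gives $\Lambda=-2\omega^2$.

Scalar perturbations propagate in the acoustic metric \cite{BMV}, whose inverse is proportional to $g^{\mu\nu}+2(K_{XX}/K_X)\partial^\mu\phi\,\partial^\nu\phi$. For the linear scalar just given, this is eq.~(\ref{metric}) with $dz^2$ replaced by $dz^2/c_z^2$, where $c_z^2=1+2X_0K_{XX}/K_X$. If $c_z^2>0$, a rescaling of $z$ restores the form (\ref{metric}). The same mass bound therefore governs k-essence signals, even when they are superluminal.

\subsection{Axially symmetric solutions}

The axially symmetric case provides an elementary check. Let $\mu(r)$ be the mass inside the radius $r$. For a regular axis, eqs.~(\ref{axial}) and (\ref{A}) integrate to $D'-2\omega H=1-4G\mu(r)$. Hence
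\begin{equation}
(D^2-H^2)'=2D\,[1-4G\mu(r)] .\label{circ}
\end{equation}
The circles about the axis remain spacelike as long as $\mu(r)\le1/(4G)$.

An explicit family, with $u=2\omega r$ and $0\le\lambda<2$, is
\begin{eqnarray}
2\omega D&=&\Big(1-\frac\lambda2\Big)\sinh u+\frac\lambda2\,\frac{\sinh u}{\cosh^2u},\\
2\omega H&=&\Big(1-\frac\lambda2\Big)(\cosh u-1)+\frac\lambda2\Big(1-\frac1{\cosh u}\Big),\\
\beta^2n&=&\frac{24\,\omega^2\lambda}{\cosh^2u\,[(2-\lambda)\cosh^2u+\lambda]} .
\end{eqnarray}
Here $4G\mu(r)=\lambda(1-\cosh^{-3}u)$, so the solution is causal exactly for $\lambda\le1$. The time needed for light to go around a large circle is $2\pi(D-H)\to\pi(1-\lambda)/\omega$, in agreement with eq.~(\ref{time}).

For a round homogeneous core of radius $r_0$ with $0<m^2<4\omega^2$, surrounded by a region with $w=0$, the mass bound reads
\begin{equation}
\sinh^2\Big(\frac{mr_0}{2}\Big)\le\frac12\Big(\frac{4\omega^2}{m^2}-1\Big)^{-1}.
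\end{equation}
The right-hand side is half of the value that defines the usual critical radius. It is the boundary between the branches A and B of the dust ball in \cite{RVV}. In that work the exterior is taken with $D^2-H^2$ increasing outwards on both branches, and CTCs appear only at the critical radius. For the exterior considered here, with $D$, $D'$ and $H$ continuous, eq.~(\ref{circ}) shows that $D^2-H^2$ decreases on branch B. CTCs then appear outside the core, although the core itself may contain none.

\section{Conclusions}

G\"{o}del-type universes in k-essence theory have been studied for an arbitrary transverse geometry and an arbitrary scalar field. The results are as follows. (i) For comoving matter that is isotropic in the plane of rotation, the vorticity is constant, and wherever $K_X\neq0$ the scalar varies only along the axis. (ii) Under the null energy condition, a solution with a complete transverse plane is stably causal if $\mu\le1/(4G)$ and totally vicious otherwise. The least time for very long round trips tends to $\pi(1-4G\mu)/\omega$, which vanishes at the threshold. (iii) A perfect fluid with $\rho_f+p_f>0$ or a real axial electromagnetic field always produces CTCs, while a cloud of strings gives an infinite-dimensional family of causal solutions. The homogeneous causal universe is the member of this family with no strings. Matter that is not comoving and the dynamical stability of these solutions have not been treated.

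\end{document}
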